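# Global Structure of String-Corrected Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study two-charge BPS black holes in four dimensional $\mathcal N=2$ supergravity with curvature squared terms, whose full geometry has been known only numerically. For $K3\times T^2$ we prove that, for all positive charges, there is exactly one solution with a regular horizon, and that it extends smoothly to flat space. The same holds for large charges on a general Calabi-Yau. For $K3\times T^2$ with unequal charge parameters we derive the extremal Reissner-Nordström Penrose diagram and correct the earlier description of the singularity. We also prove that the metric oscillates for generic charges, and construct a local covariant field redefinition that removes the oscillations exactly.

## 1. Introduction

A BPS state of the heterotic string with momentum and winding has a large entropy, although its classical geometry has a singular horizon of zero area. Sen proposed that stringy corrections stretch this horizon [1]. Using the higher derivative attractor equations of Cardoso, de Wit, Käppeli and Mohaupt [2], the authors of [3,4] found that curvature squared terms do produce an $AdS_2\times S^2$ region with the expected entropy.

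To describe a black hole, this region must be joined to flat space. Sen [5] and Hubeny, Maloney and Rangamani [6] reduced that problem to a non-linear differential equation and integrated it numerically. The main conclusion of [6] was that the corrected spacetime has the causal structure of an extremal Reissner-Nordström black hole. Both papers found oscillations in the metric, which Sen argued can be removed at linear order by a field redefinition. Whether they can be removed non-linearly was left as an open problem in [6].

To our knowledge neither matter has been settled. Bak, Kim and Rey [7] found exact solutions for a modified prepotential, with moduli chosen so that the equation becomes algebraic. They treated the oscillations at linear order. Cano, Ramírez and Ruipérez [8] stressed that the interpolating solution was supported only by numerics, and disputed its identification with the fundamental string. More recent work concerns Euclidean saddles for the index [9,10]. In a different theory, Einstein-Weyl gravity, Goldstein and Jejjala have given a computer assisted existence proof for a non-extremal black hole [11].

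In this paper we treat the equation of [5,6] analytically. The metric is
$$ds^2=-e^{2g}dt^2+e^{-2g}(dr^2+r^2d\Omega_2^2).\tag{1.1}$$
We call the horizon *regular* if $r^2e^{-2g}$ has a finite positive limit and $r\,\partial_rg\to1$ as $r\to0$. For the D0-D4 system on $K3\times T^2$, with charge parameters $Q_0,Q_4>0$ and modulus $\beta>0$, we prove the following.

1. There is exactly one solution with a regular horizon. It exists for all $r>0$, tends to flat space at infinity, and has a unique $C^\infty$ continuation through the horizon.
2. The metric has an oscillating $1/r$ tail, and hence infinitely many repulsive shells. At fixed $Q_0,Q_4$ this can fail only for isolated values of $\beta$.
3. If $Q_0\ne Q_4$, the interior ends on a timelike curvature singularity, and the Penrose diagram is that of extremal Reissner-Nordström. However, $e^{2g}$ cannot diverge at $r=-\min(Q_0,Q_4)$, contrary to the description in [6].
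4. A local covariant field redefinition, independent of the charges, maps the exterior to an explicit metric with no oscillations. This metric has the same horizon geometry, has the classical mass, and is attractive everywhere.

Statement 1 also holds for two-charge black holes on other Calabi-Yau manifolds, provided the charges are large.

Section 2 reviews the BPS equation and rewrites it as a mechanical problem. In Section 3 we prove existence and uniqueness, and in Section 4 we determine the global geometry. Section 5 contains the field redefinition, and Section 6 discusses what remains open.

## 2. Review of the BPS Equation

### 2.1 Two-Charge Black Holes

We use the large volume prepotential of type IIA theory on a Calabi-Yau,
$$F=D_{ABC}\frac{Y^AY^BY^C}{Y^0}+d_A\frac{Y^A}{Y^0}\Upsilon .$$
A static D0-D4 solution is specified by harmonic functions $H_0$ and $H^A$, and has $\Upsilon=-64(\partial_rg)^2$. In the form given in [6], the BPS conditions of [2] reduce to
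$$e^{-2g}=\frac{d}{Y^0}+\frac{2}{r^2}\,\partial_r\Big(\frac{r^2\,b\,\partial_rg}{Y^0}\Big),\qquad (Y^0)^2=\frac{d+4b(\partial_rg)^2}{4a}.\tag{2.1}$$
Here $a=H_0$, $b=64\,d_AH^A$ and $d=D_{ABC}H^AH^BH^C$, with signs chosen to make all three positive.

By a two-charge black hole we mean one with
$$a=a_\infty\Big(1+\frac{R_a}{r}\Big),\qquad b=b_\infty\Big(1+\frac{R_b}{r}\Big),\qquad d=d_\infty\Big(1+\frac{R_d}{r}\Big),\tag{2.2}$$
where all six constants are positive. This describes D4-branes on a divisor with $D_{ABC}p^Bp^C=0$, such as a K3 fibre. The ratio $R_d/R_b$ is independent of the number of branes. For $K3\times T^2$,
$$a=H_0=1+Q_0/r,\qquad b=H^1=1+Q_4/r,\qquad d=\beta b .$$

### 2.2 A Mechanical Description

Let $k=\sqrt{d/b}$, $h=\sqrt{ab}$ and $x=\int_0^rk\,dr$. From now on a prime denotes $d/dx$. Define
$$\tan\theta=2g',\qquad s=\sin\theta,\qquad c=\cos\theta,\qquad u=\frac{e^{-2g}}{2kh}.$$
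Thus $u$ is the ratio of the corrected warp factor to the classical one. The charges enter through
$$A=(\ln r^2h)',\qquad B=-(\ln kh)',\qquad \gamma=A-B,\qquad \kappa=AB-A' .$$
Note that $\gamma=W'/W$, where
$$W=(1+r/R_a)\sqrt{(1+r/R_b)(1+r/R_d)} .$$
Both $A$ and $\gamma$ are positive for $r>0$.

Since $Y^0=\sqrt{b/a}\;k/(2c)$, equation (2.1) becomes
$$s'=u-c-As,\qquad u'=u\,(B-s/c).\tag{2.3}$$
Eliminating $u$ gives the motion of a damped particle on the interval $|s|<1$:
$$s''+\gamma s'+(1-\kappa)s=Bc-As^2/c.\tag{2.4}$$
Put $\alpha=\pi/2-\theta$. The function
$$G=(1-\kappa)c^2+\gamma\alpha+(A+B)sc-s'^2$$
is twice the extra energy the particle would need to reach $s=1$. By (2.4),
$$G'=2\gamma s'^2-\kappa'c^2+\gamma'\alpha+(A+B)'sc.\tag{2.5}$$

The endpoint $s=1$ is the main obstacle. With $\theta$ as the independent variable, (2.3) reads
$$\frac{dx}{d\theta}=\frac{c}{u-c-As},\qquad \frac{du}{d\theta}=\frac{u(Bc-s)}{u-c-As},$$
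which is regular at $\theta=\pi/2$ whenever $u>A$. An open set of solutions therefore ends at a finite radius with $g$ finite and $g'$ infinite. Such a point is a naked singularity, as one sees from the Ricci tensor of (1.1):
$$R_{\mu\nu}=\Box g\,(g_{\mu\nu}+2t_\mu t_\nu)-2\partial_\mu g\,\partial_\nu g,\qquad R_{\mu\nu}R^{\mu\nu}=3(\Box g)^2+(\Box g-2|\nabla g|^2)^2 .\tag{2.6}$$
Here $t_\mu$ is the unit static one-form. The regularity argument in [6] considers only points where $|g|\to\infty$, so it does not exclude these singularities.

## 3. Black Hole Solutions: Existence and Uniqueness

### 3.1 The Horizon

We first show that a regular horizon determines a unique local solution, which is smooth and depends analytically on the charges. This holds for all the functions (2.2).

Set $\xi=uc$ and $\eta=us-A$, so that $u^2=\xi^2+(A+\eta)^2$. Then (2.3) becomes
$$\xi'=-\frac{u^2}{\xi}\eta-\gamma\xi,\qquad \eta'=u^2\Big(1-\frac1\xi\Big)-\gamma(A+\eta)-A'.\tag{3.1}$$
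The same equations hold for small $r<0$, where $h$, $u$ and $c$ are continued to negative values. The functions $A-1/x$ and $\gamma$ are analytic at $x=0$. With $z=(\xi,\eta)$, the system therefore has the form $x^2z'=\mathcal F(x,z)$, where $\mathcal F$ is analytic and
$$\mathcal F(0,z)=(-\eta/\xi,\;2-1/\xi).$$
This vanishes at $z_*=(\tfrac12,0)$, with Jacobian $J=\begin{pmatrix}0&-2\\4&0\end{pmatrix}$. For real $\tau$, the matrix $e^{\tau J}$ preserves $2|\xi|^2+|\eta|^2$.

**Regularity implies $z\to z_*$.** At a regular horizon $s\to1$, $c/x\to\frac12$, and $xu$ has a limit. The identity $(r^2hs)'=r^2h(u-c)$ shows that this limit is $1$. Hence $\xi\to\frac12$ and $x\eta\to0$.

In the variable $T=1/x$, (3.1) now gives $d\eta/dT\to0$ and $d\xi/dT=(2+o(1))\eta+o(1)$. If $\eta$ did not tend to zero, $\xi$ would change by a fixed amount on a sequence of unit intervals going to infinity. This is impossible because $\xi$ converges.

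**Existence.** We use the standard method for an irregular singular point [12]. Since $J$ is invertible, there is a unique formal power series solution starting at $z_*$. The first equation of (3.1) shows that it has $\eta=O(x^2)$.

Let $P_j$ be its truncation at degree $j$, and write $z=P_j+\delta$. Then
$$x^2\delta'=J\delta+\mathcal E(x,\delta),\qquad \mathcal E(x,0)=O(x^{j+1}),\qquad |\partial_\delta\mathcal E|\le C(|x|+|\delta|).$$
The constant $C$ is independent of $j$ if the interval is allowed to shrink with $j$. Consider
$$\delta(x)=\int_0^xe^{(1/t-1/x)J}\,\mathcal E(t,\delta(t))\,\frac{dt}{t^2}$$
in the norm $\sup|\delta|/|x|^j$. On any fixed ball, and for a short enough interval, the right side has Lipschitz constant at most $2C/j$. For large $j$ it is thus a contraction of a suitable ball.

We obtain a solution $\bar z=P_j+O(x^j)$ on both sides of the horizon. The estimates are uniform for nearby complex values of the parameters, so $\bar z$ depends analytically on them. This includes the point $1/R_a=1/R_b=0$ at fixed $R_d/R_b$.

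**Uniqueness.** Let $z$ be any solution tending to $z_*$ from either side. Write $z-\bar z=(\delta\xi,\delta\eta)$ and $\Lambda=\delta\xi^2/\bar\xi+\delta\eta^2$. The terms proportional to $u^2\delta\xi\,\delta\eta$ cancel in $\Lambda'$, leaving
$$\frac{\Lambda'}2=\Big(1-\frac1{\bar\xi}\Big)(u^2-\bar u^2)\,\delta\eta-\frac{\bar\eta}{\bar\xi}\Big(\frac{u^2}{\xi}-\frac{\bar u^2}{\bar\xi}\Big)\delta\xi-\gamma\Lambda-\frac{\bar\xi'}{2\bar\xi^2}\,\delta\xi^2 .$$
The last three terms are $O(\Lambda)$, because $\bar\eta=O(x^2)$. In the first term,
$$u^2-\bar u^2=(\xi+\bar\xi)\,\delta\xi+(2A+\eta+\bar\eta)\,\delta\eta .$$
The only contribution not of order $\Lambda$ is then $2A(1-1/\bar\xi)\,\delta\eta^2$, and its sign is opposite to that of $x$. Hence $d\Lambda/d|x|\le C\Lambda$. Since $\Lambda\to0$ at the horizon, $\Lambda$ vanishes identically.

**Smoothness.** By uniqueness, $\bar z$ does not depend on $j$. Differentiating the equation for $\delta$ gives $\delta^{(i)}=O(x^{j-2i})$, so $\bar z$ is $C^\infty$ at $x=0$. It follows that $xu$ and $r^2e^{-2g}$ are smooth and positive. With $v=t+\int e^{-2g}dr$, the metric
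$$ds^2=-e^{2g}dv^2+2\,dv\,dr+r^2e^{-2g}d\Omega_2^2\tag{3.2}$$
is smooth across a degenerate horizon. For $K3\times T^2$ its area is $8\pi\sqrt{Q_0Q_4}$, in agreement with [3,4].

### 3.2 The Exterior for $K3\times T^2$

We now show that this solution exists for all $r>0$. The energy $G$ is not monotonic, so we add a term linear in the velocity, as is customary for damped oscillators. We choose it so that the total loss is smaller than the value at the horizon, whatever the charges.

Here $k=\sqrt\beta$. Put $q_i=kQ_i$, so that $W=(1+x/q_0)(1+x/q_4)$, and define
$$n=\frac12\Big(\frac1{x+q_0}+\frac1{x+q_4}\Big),\qquad \Delta=\frac12\Big|\frac1{x+q_0}-\frac1{x+q_4}\Big| .$$
Then
$$A=\frac1x+n,\quad B=\frac1x-n,\quad \gamma=2n,\quad \kappa=\frac2{x^2}+\Delta^2,\quad 0\le\Delta\le n\le\frac1x .$$
We allow $q_0=q_4=\infty$, which is the scaling limit studied in [5].

From (2.5), and the fact that $W$ is quadratic with $W(0)=1$,
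$$(WG)'=W's'^2+\big(W'-(W\kappa)'\big)c^2+W''(\alpha+sc)-\frac{2sc}{x^2}.$$
We have $\alpha+sc\ge0$, $W''\ge0$ and $W'\ge2n$. Moreover $W\Delta^2$ is a non-negative multiple of $1/W$, so
$$-(W\kappa)'\ge\frac4{x^3}+\frac{2W'(0)}{x^2}\ge\frac4{x^3}+\frac{4n}{x^2}.$$
Therefore
$$(WG)'\ge2ns'^2+\frac{4nc^2}{x^2}+\frac{4c^2}{x^3}-\frac{2sc}{x^2}.\tag{3.3}$$

Let $M(s)=c$ for $s\ge0$ and $M(s)=1$ for $s\le0$. This function is $C^1$ and non-increasing. Define
$$\Gamma=WG-\mu Ms'-\mu'I,\qquad \mu=\frac1{1+x^2},\qquad I(s)=\int_s^1M .\tag{3.4}$$
At the horizon $c/x\to\frac12$ and $s'=s\eta+c(\xi-1)\to0$. Hence $\Gamma\to\frac12$.

The derivative of the last two terms in $\Gamma$ is
$$-\mu\frac{dM}{ds}s'^2-\mu Ms''-\mu''I,$$
and the first of these is non-negative. Using (2.4) and (3.3), we find
$$\Gamma'\ge f+\Big[2ns'^2+2n\mu Ms'+\frac{n\mu M}{c}+\frac{4nc^2}{x^2}-\mu\Delta^2Ms\Big],$$
where
$$f=\frac{4c^2}{x^3}-\frac{2sc}{x^2}+\mu M\Big[\Big(1-\frac2{x^2}\Big)s+\frac{s^2-c^2}{xc}\Big]-\mu''I$$
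does not involve the charges. Since $c\le M\le1$, $Ms\le c$, $\mu\le 1$ and $\Delta^2\le n/x$, the charge-dependent bracket is at least
$$n\Big(\frac\mu2-\frac{\mu c}x+\frac{4c^2}{x^2}\Big)\ge n\Big(\frac\mu2-\frac{\mu^2}{16}\Big)\ge0 .$$

In the next subsection we prove that
$$f\ge-\mu\,(1-2/x^2)_+\qquad\text{for all }x>0,\ |s|<1,\tag{3.5}$$
where the subscript denotes the positive part. As long as the solution exists, it follows that
$$\Gamma\ge\frac12-\int_{\sqrt2}^\infty\frac{1-2/x^2}{1+x^2}\,dx=\frac12+\sqrt2-3\arctan\frac1{\sqrt2}>\frac1{16}.\tag{3.6}$$

Suppose the solution ended at a finite $x_*$. As $s\to1$, the quantities $c,\alpha,M,I$ all vanish, so $\Gamma\le o(1)$ for any value of $s'$. By (3.6), $s$ stays away from $1$ near $x_*$. It also stays away from $-1$, since $s'>-c-As>0$ close to that endpoint.

Then (2.3) shows that $\ln u$ is bounded. The solution remains in a compact subset of $\{|s|<1,\ u>0\}$ and continues past $x_*$, a contradiction. So there are no singularities and no further horizons at $r>0$.

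### 3.3 The Bound on the Energy Loss

We now prove (3.5). First, $x\mu''\le2\mu$, because this is equivalent to
$$x^2(x-1)(x-2)+x+1\ge0,$$
and the first term is at least $-1$. We treat the two signs of $s$ separately.

**The case $s\le0$.** Put $t=-s$, so that $I=\pi/4+t$. Using $x+1/x\ge2$ and $4c^2\ge4c-1$,
$$\begin{aligned}\frac x\mu\Big[f+\mu\Big(1-\frac2{x^2}\Big)t\Big]&\ge4c^2+2tc\Big(x+\frac1x\Big)+\frac1c-2c-\frac\pi2-2t\\&\ge2c+\frac1c-1+(4c-2)t-\frac\pi2 .\end{aligned}$$
At fixed $c$ the last expression is linear in $t$. At $t=0$ it is at least $2\sqrt2-1-\pi/2>0$. At $t=1$ it is at least $2\sqrt6-3-\pi/2>0$. This gives (3.5).

**The case $s\ge0$.** Put $\tau=s/c$. Since $1/c^2=1+\tau^2\ge\tau$,
$$\frac{x}{\mu c^2}\Big[f+\mu\Big(1-\frac2{x^2}\Big)_+\Big]\ge P-\frac{2I}{c^2},$$
where
$$P=\tau^2-\Big(x+\frac4x\Big)\tau+\frac4{x^2}+3+\Big(x-\frac2x\Big)_+\tau .$$
The formula $I=c^3\int_0^1t^2(1-c^2t^2)^{-1/2}dt$ gives
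$$\frac{2I}{c^2}\le\min\Big(\frac\pi2,\frac2{3\tau}\Big).\tag{3.7}$$

Let $\tau_0=3/\sqrt2$. For $x\le\sqrt2$,
$$P=\Big(\frac x2+\frac2x-\tau\Big)^2+1-\frac{x^2}4\ge(\tau_0-\tau)_+^2+\frac12 .$$
For $x\ge\sqrt2$,
$$P=\Big(\frac2x-\frac{3\tau}2\Big)^2+3-\frac{5\tau^2}4 .$$
If $\tau\le1$, this is at least $7/4$. If $\tau\ge1$, it is smallest at $x=\sqrt2$, where the previous bound applies.

For every $x$ we thus have $P\ge7/4$ when $\tau\le1$, $P\ge1$ when $1\le\tau\le4/3$, and $P\ge1/2$ when $\tau\ge4/3$. In each range $P$ is at least the right side of (3.7). This completes the proof of (3.5).

### 3.4 Calabi-Yau Black Holes

Return to the general functions (2.2), and fix $a_\infty,b_\infty,d_\infty$ and $R_d/R_b$. We claim that the solution exists for all $r>0$ once $R_a$ and $R_b$ are large enough, whatever their ratio.

The function $k$ lies between fixed positive bounds, and each $(r\partial_r)^jk$ is uniformly bounded. Thus $\kappa'$, $\gamma'$ and $(A+B)'$ are $O(x^{-2})$ for $x\ge1$, uniformly in the charges. Since $\gamma>0$, (2.5) gives $G'\ge-C/x^2$ there, with a uniform constant $C$.

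In the limit $R_a,R_b\to\infty$ we have $A=B=1/x$ and $W=1$, so (3.6) applies. It bounds $s'$ at large $x$, and therefore $G=\Gamma+O(x^{-2})$. Choose $x_1>\max(1,40C)$ such that $G(x_1)>1/20$ for this limiting solution.

By continuity in the parameters, $G(x_1)>1/20$ also holds for large finite charges. Then $G>1/40$ for all $x\ge x_1$. The continuation argument of Section 3.2 now applies with $G$ in place of $\Gamma$.

## 4. Black Hole Solutions: Global Geometry

### 4.1 Behavior at Infinity

Every solution that exists for all large $r$ tends to flat space, as we now show. At large $x$ we have $A\sim\gamma\sim2/x$ and $B=O(x^{-2})$, so
$$G=1-s^2-s'^2+O(1/x),\qquad G'=2\gamma s'^2+O(x^{-2}).$$
Since $G$ is bounded above, it converges, and $\int^\infty s'^2dx/x<\infty$. In particular $s^2+s'^2$ has a finite limit, and $u$ is bounded.

Next, (2.4) gives
$$(ss')'=s'^2-s^2-A\tan\theta+O(1/x).\tag{4.1}$$
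By (2.3), $\int^x\tan\theta=\int^xB-\ln u$ is bounded below. Since $A/x$ is positive and decreasing, integration by parts shows that $\int^x(A/x)\tan\theta$ is also bounded below. Dividing (4.1) by $x$ and integrating, we find $\int^\infty s^2dx/x<\infty$. The limit of $s^2+s'^2$ must therefore be zero.

To find the rate, let $N$ be a constant multiple of $\sqrt W$, which grows linearly in $x$. Put $y=N(s-B)$. Equation (2.4) becomes
$$y''+y=O(x^{-2})\,|y|+O(x^{-3})+O(s^2).$$
Since $s\to0$, we have $s^2=o(1/x)|y|+O(x^{-2})$. Gronwall's inequality then gives $|y|+|y'|=O(x^{1/4})$. This makes the right side integrable, so $y$ is bounded, and the right side is in fact $O(x^{-2})$.

Hence $y=\mathcal A\sin(x+x_0)+O(1/x)$ for some constants $\mathcal A$ and $x_0$, with the corresponding formula for $y'$. Using $u=s'+c+As$, we obtain
$$e^{-2g}=2\sqrt{ad}\,\Big[1+\frac{\mathcal A\cos(x+x_0)}{N}+O(r^{-2})\Big],\qquad 2g'=\frac{\mathcal A\sin(x+x_0)}{N}+O(r^{-2}).\tag{4.2}$$
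After a constant rescaling of the coordinates, the metric differs from Minkowski space by $O(1/r)$. This completes statement 1.

### 4.2 Persistence of the Oscillations

If $\mathcal A\ne0$, the force on a static observer changes sign infinitely often, and the ADM surface integral has no limit. We now show that this is the generic situation for $K3\times T^2$.

Take $N=\sqrt{(x+q_0)(x+q_4)}$. The equation for $y$ has the form $y''+y=\mathcal R(x,y)$, where
$$\mathcal R=\frac{2Ns}{x^2}-(NB)''+NB(c-1)-\frac{NAs^2}{c},\qquad s=B+\frac yN .$$
For $|y|\le1$, bounded complex $q_i$ and large $x$, this is holomorphic in $y$ and $q_i$. Both $\mathcal R$ and $\partial_y\mathcal R$ are $O(x^{-2})$. The equation
$$y(x)=\int_x^\infty\sin(t-x)\,\mathcal R(t,y(t))\,dt$$
is therefore a contraction in the supremum norm on $[x_1,\infty)$, for large $x_1$. Its fixed point is the only solution with $\mathcal A=0$, and it depends analytically on the $q_i$.

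The black hole solution also depends analytically on the $q_i$. So the set of charges for which the two coincide is locally the zero set of real analytic functions.

This set avoids a neighborhood of $q_0=q_4=0$. Indeed, at that point $B=0$ and the fixed point is $s\equiv0$. For small charges the non-oscillating solution thus extends inwards to $x=\frac12$, with $s$ and $s'$ tending to zero as $q_i\to0$. At $x=\frac12$ we have $\kappa\to8$ and $\gamma\to4$, so
$$G\to2\pi-7<0,\qquad W\to\infty .$$
Then $\Gamma\to-\infty$, whereas the black hole obeys (3.6).

By the identity theorem, the zeros of $\mathcal A$ are isolated on each ray $(q_0,q_4)=\sqrt\beta\,(Q_0,Q_4)$. This proves statement 2.

### 4.3 The Interior and the Causal Structure

Consider $K3\times T^2$ with $q_0\ne q_4$, and let $q=\min(q_0,q_4)$. Behind the horizon set
$$\rho=-x,\qquad w=\rho\sqrt{(1-\rho/q_0)(1-\rho/q_4)},\qquad U=\frac{e^{-2g}}{2k\sqrt{q_0q_4}} .$$
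Writing $c$ for $|c|$, the equations are
$$\rho^2U=wc+\partial_\rho(ws),\qquad \partial_\rho\ln U=-s/c.\tag{4.3}$$
Let $(0,\rho_*)$ be the maximal interval of existence within $(0,q)$.

**The boundary is timelike.** Integrating the first equation shows that $\int^{\rho_*}U\,d\rho$ is finite. So $\rho_*$ lies at a finite value of the tortoise coordinate $\int e^{-2g}dr$. Radial light rays reach it in finite affine parameter, since $r$ is affine along them.

**The curvature is unbounded there.** Suppose $R_{\mu\nu}R^{\mu\nu}$ were bounded. By (2.6), $e^g$ would be Lipschitz. Its limit at $\rho_*$ could not vanish, because $U$ is integrable. Then (2.6) would bound $g$ and its first two derivatives.

If $\rho_*<q$, the solution could then be continued, contrary to maximality. If $\rho_*=q$, then $w$ vanishes like $(q-\rho)^{1/2}$ while $s$ is Lipschitz. Boundedness of $U$ in (4.3) forces $s(q)=0$. The whole right side of the first equation then tends to zero, contradicting $U(q)>0$.

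**The Penrose diagram.** The tortoise coordinate covers the full line in the exterior, and a half-line ending on the singularity in the interior. These regions are joined by the smooth charts (3.2) and their time reverses. The result is the Penrose diagram of the extremal Reissner-Nordström solution.

**The metric at the singularity.** The function $e^{2g}$ remains bounded, unless $\rho_*$ is exactly the unique zero of $\partial_\rho w$ in $(0,q)$.

First let $\rho_*=q$. Then $ws\to0$, and near $q$ we have
$$ws=\int_\rho^q(wc-\rho^2U)\,d\rho\le(q-\rho)\,w .$$
Thus $s\le q-\rho$, and $\ln U$ is bounded below by (4.3).

Now let $\rho_*<q$ with $\partial_\rho w(\rho_*)\ne0$. Consider any interval near $\rho_*$ on which $U$ is below a small constant. By (4.3), $\partial_\rho s$ has a fixed sign and is bounded away from zero whenever $s$ is close to $1$. So $s$ crosses that range at most once. Since $\int ds/c$ converges, the decrease of $\ln U$ on such an interval is uniformly bounded, and $\ln U$ is again bounded below.

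In particular, the divergence of $e^{2g}$ at $r=-Q_4$ inferred numerically in [6] does not occur. This proves statement 3.

## 5. Removing the Oscillations

We stay with $K3\times T^2$. We first write down a metric without oscillations, and then show that it is a local function of the original fields.

### 5.1 The New Metric

Let $\tilde g_{\mu\nu}$ have the form (1.1), with
$$e^{-2\tilde g}=2kh\,\tilde u,\qquad \tilde u^2=1+\frac{B^2}{1+B^2}\,(-2B'-B^2).\tag{5.1}$$
This is an explicit algebraic function of $r$. It is related to the original metric by
$$\tilde g_{\mu\nu}=\frac{\tilde u}{u}\,g_{\mu\nu}+\frac{\tilde u^2-u^2}{u\tilde u}\,t_\mu t_\nu .\tag{5.2}$$

The function $B$ is the Laplace transform of $p(t)=1-\frac12(e^{-q_0t}+e^{-q_4t})$, which increases from $0$ to $1$. Hence $-2B'-B^2$ is the Laplace transform of $2tp-p*p\ge tp$. It is therefore positive and decreasing, as are $B$ and $h$. So $e^{2\tilde g}$ increases strictly with $r$, and gravity is attractive throughout the exterior.

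At infinity $\tilde u=1+O(r^{-7})$, so the ADM mass exists and has its classical value.

At the horizon both $u^2$ and $\tilde u^2$ equal $A^2+O(1)$, so $\tilde u/u=1+O(r^2)$. This cancels the double pole of $t_\mu t_\nu$ in the chart (3.2). Thus $\tilde g_{\mu\nu}$ is smooth across the original horizon, with the same $AdS_2\times S^2$ limit.

### 5.2 Covariant Form

It remains to express (5.2) without reference to the charges, the coordinates or $t_\mu$.

On a BPS solution the supergravity scalars are $X^I=e^gY^I$, in the gauge where $X^0$ is real. The auxiliary two-form $T$ has square $\hat A=e^{2g}\Upsilon$ [2,5]. The K3 multiplets have constant $Y^i=\frac i2h^i$, with $\beta=\frac12C_{ij}h^ih^j$ and $C_{ij}$ the intersection form. Also $|X^1|=\frac12e^gH^1$ and $|F_0(X,\hat A)|=\frac12e^gH_0$, where $F_0=\partial F/\partial X^0$.

Define the local scalars
$$m^2=2|C_{ij}X^iX^j|,\qquad \phi=\ln m,\qquad \omega=\frac12\ln\frac{|X^1F_0|}{m^2}.$$
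On the solution $m=ke^g$, $d\phi=dg$ and $d\omega=d\ln h$. By (2.3) and (5.1), the quantities $u$ and $\tilde u$ are then the values of local scalars:
$$c=\Big(1+\frac{4|\nabla\phi|^2}{m^2}\Big)^{-1/2},\qquad u=c+\frac{2e^{-\omega}}{m^2}\nabla^\mu(e^\omega c\,\nabla_\mu\phi),$$
$$B^2=\frac{|\nabla\omega|^2}{m^2},\qquad \tilde u^2=1+\frac{m^{-2}\,\nabla\omega\cdot\nabla B^2-B^4}{1+B^2}.\tag{5.3}$$

The two-forms $K^\sigma_{\mu\nu}=t_\mu\partial_\nu\sigma-t_\nu\partial_\mu\sigma$, for $\sigma=\phi,\omega$, are also values of local fields. Spherical symmetry and $\hat A=-64|\nabla\phi|^2$ show that $T$ is a numerical multiple of the anti-self-dual part of $K^\phi$.

For $K^\omega$, we use the field strength $\mathcal F^1$ and the dual field strength $\mathcal G_0$. These are pure monopoles, with fluxes proportional to $Q_4$ and $Q_0$ [2,5]. Thus ${*\mathcal F^1}/|X^1|$ and ${*\mathcal G_0}/|F_0|$ are numerical multiples of $t\wedge d\ln H^1$ and $t\wedge d\ln H_0$. The average of the last two forms is $K^\omega$.

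Write $\sigma_\mu=\nabla_\mu\sigma$ and $\sigma_{\mu\nu}=\nabla_\mu\nabla_\nu\sigma$. For $\sigma,\hat\sigma\in\{\phi,\omega\}$, the solution obeys
$$\begin{aligned}
\Box\phi\;t_\mu t_\nu&=\tfrac12\big(R_{\mu\nu}+2\phi_\mu\phi_\nu-g_{\mu\nu}\Box\phi\big),\\
\sigma^\rho\hat\sigma_\rho\;t_\mu t_\nu&=g^{\rho\lambda}K^\sigma_{\rho(\mu}K^{\hat\sigma}_{|\lambda|\nu)}+\sigma_{(\mu}\hat\sigma_{\nu)},\\
\sigma^\rho\sigma^\lambda\sigma_{\rho\lambda}\;t_\mu t_\nu&=\sigma^{\rho\lambda}K^\sigma_{\rho\mu}K^\sigma_{\lambda\nu}+\sigma_\mu\sigma_\nu\,\phi^\rho\sigma_\rho .
\end{aligned}\tag{5.4}$$
The first line is (2.6). The others follow by expanding $K^\sigma$. In the last we use $t^\rho t^\lambda\sigma_{\rho\lambda}=-\phi^\rho\sigma_\rho$ and the vanishing of the mixed time-space components of $\sigma_{\rho\lambda}$.

Now expand the derivatives in (5.3):
$$u-1=-\frac{4c^2|\nabla\phi|^2}{(1+c)\,m^2}+\frac{2c}{m^2}\Big[\Box\phi+\omega^\rho\phi_\rho-\frac{4c^2}{m^2}\big(\phi^\rho\phi^\lambda\phi_{\rho\lambda}-|\nabla\phi|^4\big)\Big],$$
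$$\tilde u^2-1=\frac{2\,\omega^\rho\omega^\lambda\omega_{\rho\lambda}-\big(2\,\omega^\rho\phi_\rho+|\nabla\omega|^2\big)|\nabla\omega|^2}{m^4(1+B^2)} .$$
Every term contains one of the scalars on the left of (5.4) as a factor. Substitute
$$\tilde u^2-u^2=(\tilde u^2-1)-(u+1)(u-1)$$
in (5.2), and apply (5.4) once to each term. This eliminates $t_\mu t_\nu$.

The result is a local covariant tensor built from the supergravity fields and finitely many derivatives. We take it as the off-shell definition of $\tilde g_{\mu\nu}$. It is analytic in the fields near the flat vacuum and along the whole exterior, where $m$, $u$ and $\tilde u$ are positive. On the black hole it equals (5.1) exactly, which proves statement 4.

To first order about flat space the redefinition is
$$\tilde g_{\mu\nu}=g_{\mu\nu}-\frac2{m^2}R_{\mu\nu}.$$
In harmonic gauge this acts on the metric perturbation as $1+\Box/m^2$, a linear redefinition of the kind proposed in [5]. Like that map, ours is invertible as a derivative expansion but projects out the oscillating mode. The scalars $|X^1|/m$ and $|F_0|/m$ are proportional to $H^1$ and $H_0$, so they provide matter variables that are also free of oscillations.

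## 6. Discussion

We have shown that the two-charge attractor of $R^2$ supergravity on $K3\times T^2$ is the horizon of a unique smooth black hole, for all charges. For $Q_0\neq Q_4$ the causal structure proposed in [6] is correct, although the singularity differs from the one described there. The oscillations are present for generic charges in the usual variables, but a local change of variables removes them from the entire exterior while preserving the horizon. The redefinition is not unique, and we have not determined which metric a probe string sees.

These results concern the theory defined by the prepotential of Section 2. For $K3\times T^2$ the horizon has string scale curvature, so other corrections may matter. Our proof does not decide the dispute over the microscopic interpretation of the solution [8].

Several questions remain within this theory. We have not excluded isolated zeros of $\mathcal A$. We have not treated the interior for $Q_0=Q_4$ or for a general Calabi-Yau, nor small charges in the latter case.

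The three-charge small black holes considered in [6], for which $d\sim r^{-2}$, are also not covered. In their throat $A=2/x$ and $B=3/x$, so the friction $\gamma=-1/x$ in (2.4) is negative. This suggests that at large charge their oscillations may grow until they form a naked singularity of the type found in Section 2.2, but we have not proved this.

## References

[1] A. Sen, *Extremal black holes and elementary string states*, hep-th/9504147.

[2] G. L. Cardoso, B. de Wit, J. Käppeli and T. Mohaupt, *Stationary BPS solutions in N=2 supergravity with R² interactions*, hep-th/0009234; *Examples of stationary BPS solutions in N=2 supergravity theories with R² interactions*, hep-th/0012232.

[3] A. Dabholkar, *Exact counting of black hole microstates*, hep-th/0409148.

[4] A. Dabholkar, R. Kallosh and A. Maloney, *A stringy cloak for a classical singularity*, hep-th/0410076.

[5] A. Sen, *How does a fundamental string stretch its horizon?*, hep-th/0411255.

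[6] V. E. Hubeny, A. Maloney and M. Rangamani, *String-corrected black holes*, hep-th/0411272.

[7] D. Bak, S. Kim and S.-J. Rey, *Exactly soluble BPS black holes in higher curvature N=2 supergravity*, hep-th/0501014.

[8] P. A. Cano, P. F. Ramírez and A. Ruipérez, *The small black hole illusion*, arXiv:1808.10449.

[9] C. Chowdhury, A. Sen, P. Shanmugapriya and A. Virmani, *Supersymmetric index for small black holes*, arXiv:2401.13730.

[10] Y. Chen, S. Murthy and G. J. Turiaci, *Gravitational index of the heterotic string*, arXiv:2402.03297.

[11] K. Goldstein and V. Jejjala, *A computer assisted existence proof for a non-Schwarzschild black hole in Einstein-Weyl gravity*, arXiv:2609.21797.

[12] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience (1965).
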